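\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\af}{\mathrm{af}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\QB}{\mathrm{QB}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Waf}{W_\af}
\newcommand{\Wafm}{W_\af^-}
\newcommand{\WUPaf}{(W^J)_\af}
\newcommand{\Xafz}{X_\af^0}
\newcommand{\PJ}{\Phi^+\setminus\Phi_J^+}
\newcommand{\mcr}[1]{\lfloor #1\rfloor}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\sdp}[2]{\ell(#1\Rightarrow #2)}

\begin{document}

\title[Lifting the parabolic quantum Bruhat graph: a short proof]
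{Lifting the parabolic quantum Bruhat graph:\\ {\small a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenart, Naito, Sagaki, Schilling and Shimozono proved that the covers in Littelmann's level-zero weight poset are the lifts of the edges of the parabolic quantum Bruhat graph. We prove this theorem, for every untwisted affine type and every dominant weight, by one induction on the height of a root. The proof uses only textbook facts about root systems. The same argument gives short proofs of their lift to the affine Bruhat order and of their tilted Bruhat theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a direct proof of the main theorem of Lenart, Naito, Sagaki, Schilling and Shimozono \cite[Theorem 6.5]{LNSSS}; see also \cite{LNSSSa}. To define Lakshmibai--Seshadri paths of arbitrary shape, Littelmann \cite{Li} introduced a partial order on each Weyl group orbit of weights. For level-zero weights of an untwisted affine algebra, the theorem describes the covers of this order by a finite graph, the parabolic version (PQBG) of the quantum Bruhat graph of \cite{BFP}. This description underlies the uniform model for one-column Kirillov--Reshetikhin crystals.

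The proof in \cite{LNSSS} has three stages. First, the PQBG is lifted to the affine Bruhat order. This stage uses the theory of $J$-adjusted coweights, together with a second description of the quantum edges that is drawn from quantum cohomology through \cite{LS}. Next, the lift is used to prove Diamond Lemmas for the PQBG, which comprise twelve diagrams. Finally, two inductions, one for each implication, match these diamonds with diamonds in the weight poset; here results of Littelmann and of Naito and Sagaki are quoted. The closest later result that we know is due to Ishii, Naito and Sagaki \cite[Proposition 4.2.1]{INS}. They identify the covers with the edges of the semi-infinite Bruhat graph on Peterson's coset representatives, again by means of diamond lemmas. Adachi and Koike \cite{AdK} treat twisted types by reduction to the untwisted case.

We replace the diamonds in the graph by a single integer. There is an explicit function $L_J$ on the whole affine Weyl group such that an edge of the PQBG corresponds to a reflection that raises $L_J$ by exactly $1$. A simple reflection changes $L_J$ by the sign of a pairing. With this formula, one induction with two cases proves both implications at once. We need neither the affine Bruhat order, nor $J$-adjusted coweights, nor geometry. The induction does not distinguish Bruhat edges from quantum edges, or $\al_0$ from the other simple roots.

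Several ingredients come from earlier work. Induction on the height of the label is used in \cite[Section 6]{LNSSS}. Lemma~\ref{L:covers} is essentially the distance-one case of \cite[Lemma 4.1]{Li}; we include a proof. The function $L_J$ is a parabolic form of the semi-infinite length of Lusztig \cite{Lu} and Peterson \cite{P}, and is akin to Dyer's twisted length functions \cite{Dy}. It agrees with the semi-infinite length on Peterson's representatives. For those, Lemma~\ref{L:step} and the cover criterion in Proposition~\ref{P:main} correspond to \cite[Remark 4.1.3 and Proposition 4.2.1]{INS}. The integers $m_\gamma$ below are the familiar terms of the affine length formula; compare \cite[Lemma 3.12]{LNSSS} and the length functional of \cite{Sch}. What we add is the form of the induction. It runs over all generating relations of the poset, covers or not, and carries the inequality $L_J(r_\beta x)>L_J(x)$ along with the case of an increase by $1$. This is what makes diamond lemmas for the graph unnecessary.

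Section~\ref{S:notation} fixes notation. Section~\ref{S:poset} states the main theorem (Theorem~\ref{T:main}) and contains its entire proof. The last two sections deduce the other two theorems of \cite{LNSSS}: the lift to the affine Bruhat order (Theorem~\ref{T:lift}) and the tilted Bruhat theorem (Theorem~\ref{T:tilted}). We do not revisit the parabolic version of Postnikov's lemma.

\section{Notation}\label{S:notation}

The facts recalled in this section are standard; see \cite{BB,Kac}. For a statement $S$, let $\chi(S)$ be $1$ if $S$ holds and $0$ otherwise. We put $\sgn 0=0$.

\subsection{Affine roots and the affine Weyl group}
Let $\Phi$ be the root system of a simple Lie algebra. Denote its simple roots by $\al_i$ ($i\in I$), its highest root by $\theta$, its Weyl group by $W$, its weight lattice by $X$ and its coroot lattice by $Q^\vee$. Let $2\rho$ be the sum of the positive roots.

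The lattice of level-zero weights is $\Xafz=X\oplus\Z\delta$. The real affine roots, from now on just called roots, are the elements $\gamma+n\delta$ with $\gamma\in\Phi$ and $n\in\Z$, and
\begin{equation}\label{E:pos}
\gamma+n\delta>0\iff n\ge\chi(\gamma<0).
\end{equation}
The term \emph{simple root} refers to the $\al_i$ together with $\al_0=\delta-\theta$. These are linearly independent. The \emph{height} of a positive root is the sum of its coefficients in them.

For $\beta=\gamma+n\delta$, the functional $\pair{\beta^\vee}{\cdot}$ equals $\pair{\gamma^\vee}{\cdot}$ on $X$ and vanishes on $\delta$. The reflections $r_\beta\mu=\mu-\pair{\beta^\vee}{\mu}\beta$ generate $\Waf=W\ltimes Q^\vee$, and
\begin{equation}\label{E:action}
vt_\xi\,\mu=v\mu-\pair{\xi}{\mu}\delta,\qquad r_{\gamma+n\delta}=r_\gamma t_{n\gamma^\vee}
\qquad(v\in W,\ \xi\in Q^\vee,\ \mu\in\Xafz).
\end{equation}
If $\al$ is simple, then $r_\al$ changes the sign of $\pm\al$ and of no other root. If $\beta>0$ is not simple, then $\pair{\al^\vee}{\beta}>0$ for some simple $\al$, and $r_\al\beta$ is a positive root of smaller height.

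\subsection{Stabilizers}
Fix a dominant weight $\la\in X$ and let $J=\{i\in I\mid\pair{\al_i^\vee}{\la}=0\}$. Let $W_J$, $\Phi_J$ and $\rho_J$ be the corresponding parabolic data. Then $W_J$ is the stabilizer of $\la$ in $W$, and it permutes the set
\[
\PJ=\{\gamma\in\Phi\mid\pair{\gamma^\vee}{\la}>0\}.
\]
The sum of this set is $2\rho-2\rho_J$. Its pairing with $\al_i^\vee$ is $0$ for $i\in J$ and at least $2$ for $i\in I\setminus J$. Hence
\begin{equation}\label{E:rho}
\pair{\gamma^\vee}{2\rho-2\rho_J}>0\qquad\text{for }\gamma\in\PJ.
\end{equation}

Write $\mcr{v}$ for the shortest element of $vW_J$. These elements form the set $W^J=\{w\in W\mid w\Phi_J^+\subset\Phi^+\}$. Following Peterson, put
\[
\WUPaf=\{x\in\Waf\mid x\eta>0\text{ for all positive }\eta\in\Phi_J+\Z\delta\},
\]
so that $W\cap\WUPaf=W^J$. We use nothing about this set beyond its definition.

\subsection{The parabolic quantum Bruhat graph}
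The graph $\QB(W^J)$ has vertex set $W^J$. For $w\in W^J$ and $\gamma\in\PJ$ it has an edge $w\xrightarrow{\gamma}\mcr{wr_\gamma}$ in the following two cases:
\begin{enumerate}
\item (Bruhat edge) $\ell(wr_\gamma)=\ell(w)+1$;
\item (quantum edge) $\ell(\mcr{wr_\gamma})=\ell(w)+1-\pair{\gamma^\vee}{2\rho-2\rho_J}$.
\end{enumerate}
For $J=\emptyset$ this is the quantum Bruhat graph $\QB(W)$.

\section{Quantum Bruhat graph and the level-zero weight poset}\label{S:poset}

\subsection{The level-zero weight poset}
Let $\Xafz(\la)=\Waf\la$. For $\mu\in\Xafz(\la)$ and a root $\beta>0$ with $\pair{\beta^\vee}{\mu}>0$, we draw an \emph{arrow} $\mu\xrightarrow{\beta}r_\beta\mu$. An arrow subtracts a positive multiple of its label. So its ends determine its label, and the arrows form no cycle. The \emph{level-zero weight poset} is the set $\Xafz(\la)$, with $\mu\le\nu$ when there is a chain of arrows from $\mu$ to $\nu$. Every cover $\mu\lessdot\nu$ is an arrow. An arrow is a cover exactly when no chain of two or more arrows joins its ends.

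By \eqref{E:action}, each $\mu\in\Xafz(\la)$ can be written as $wt_\xi\la$ with $w\in W^J$ and $\xi\in Q^\vee$. The element $w$ is unique, and is denoted by $\cl(\mu)$.

\begin{thm}[{\cite[Theorem 6.5]{LNSSS}}]\label{T:main}
Let $\mu\in\Xafz(\la)$ and $w=\cl(\mu)$.
\begin{enumerate}
\item Let $\mu\lessdot\nu$ be a cover with label $\beta$. Then either $\beta\in\Phi^+$ and $w\to\cl(\nu)$ is a Bruhat edge of $\QB(W^J)$ with label $w^{-1}\beta$, or $\beta\in\delta-\Phi^+$ and $w\to\cl(\nu)$ is a quantum edge with label $w^{-1}(\beta-\delta)$.
\item Let $w\xrightarrow{\gamma}w'$ be a Bruhat (resp.\ quantum) edge of $\QB(W^J)$. Then there is a cover $\mu\lessdot\nu$ with label $w\gamma$ (resp.\ $\delta+w\gamma$) and with $\cl(\nu)=w'$. In the Bruhat case, $w'=wr_\gamma$.
\end{enumerate}
\end{thm}

\subsection{Outline of the proof}
Define $L_J:\Waf\to\Z$ by
\begin{equation}\label{E:L}
L_J(vt_\xi)=\ell(\mcr{v})+\pair{\xi}{2\rho-2\rho_J}.
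\end{equation}
We show that an arrow $x\la\to r_\beta x\la$ is a cover if and only if $L_J(r_\beta x)=L_J(x)+1$. Written out, this equation is the edge condition in $\QB(W^J)$. The two lemmas below describe the effect of a simple reflection on $L_J$ and on covers.

Note that $L_J$ need not descend to the poset. In type $A_2$ with $\la=2\omega_1+\omega_2$ and $\xi=\al_1^\vee-2\al_2^\vee$, we have $t_\xi\la=\la$ but $L_J(t_\xi)=-2$. So $L_J$ cannot simply be used as a rank function.

\subsection{Results for simple roots}
In this subsection $\al$ is a simple root and $r=r_\al$.

\begin{lem}\label{L:step}
Let $x\in\Waf$ and $a=\pair{\al^\vee}{x\la}$. Then
\[
L_J(rx)=L_J(x)+\sgn a.
\]
If $a\ne0$ and $x\in\WUPaf$, then $rx\in\WUPaf$.
\end{lem}

\begin{proof}
For $x=vt_\xi$ and $\gamma\in\Phi^+$, put $m_\gamma(x)=\chi(v\gamma<0)+\pair{\xi}{\gamma}$. By \eqref{E:pos} and \eqref{E:action},
\begin{equation}\label{E:threshold}
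x(\gamma+n\delta)>0\iff n\ge m_\gamma(x).
\end{equation}
Since $W_J$ permutes $\PJ$ and $\mcr{v}$ has no inversions in $\Phi_J^+$, we have
\begin{equation}\label{E:sum}
L_J(x)=\sum_{\gamma\in\PJ}m_\gamma(x).
\end{equation}
The reflection $r$ changes the signs of $\pm\al$ only. So, by \eqref{E:threshold}, $m_\gamma(rx)-m_\gamma(x)$ is $1$ if $x^{-1}\al\in\gamma+\Z\delta$, is $-1$ if $x^{-1}\al\in-\gamma+\Z\delta$, and is $0$ otherwise. The first case occurs for some $\gamma\in\PJ$ exactly when $a>0$, and the second exactly when $a<0$. In either case $\gamma$ is unique. This proves the formula.

If $a\neq0$, then $x^{-1}\al\notin\Phi_J+\Z\delta$. Hence $rx\eta$ and $x\eta$ have the same sign for all $\eta\in\Phi_J+\Z\delta$.
\end{proof}

Since $r$ permutes the positive roots other than $\al$, it sends every arrow $\mu\xrightarrow{\beta}\nu$ with $\beta\ne\al$ to an arrow $r\mu\xrightarrow{r\beta}r\nu$. Thus we may \emph{reflect} any chain in which the label $\al$ does not occur.

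\begin{lem}\label{L:covers}
Let $\mu\xrightarrow{\beta}\nu$ be an arrow, and put $a=\pair{\al^\vee}{\mu}$ and $b=\pair{\al^\vee}{\nu}$.
\begin{enumerate}
\item If $\beta=\al$, then the arrow is a cover.
\item If $\beta\ne\al$, $a\ge0\ge b$ and $a\ne b$, then it is not a cover.
\item If $ab>0$, then $\mu\lessdot\nu$ if and only if $r\mu\lessdot r\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A chain from $\mu$ to $\nu$ expresses $a\al$ as a positive combination of its labels, so all of these equal $\al$. But an arrow with label $\al$ ends at a weight that pairs negatively with $\al^\vee$, so it cannot be followed by another one.

(2) We have $\mu\le r\mu<r\nu\le\nu$, and at least one of the outer inequalities is strict.

(3) Here $\beta\ne\al$, since $b\neq-a$. The arrow $r\mu\to r\nu$ satisfies the same hypothesis, so one implication suffices. Assume $\mu\lessdot\nu$, and take any chain from $r\mu$ to $r\nu$. Suppose that it contains an arrow $\kappa\xrightarrow{\al}r\kappa$.

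If $a,b>0$, take the last such arrow and reflect the part of the chain after it. This gives $\mu<r\mu\le\kappa\le\nu$. If $a,b<0$, take the first such arrow and reflect the part before it. This gives $\mu\le r\kappa\le r\nu<\nu$. In both cases $\mu\lessdot\nu$ forces $\nu=r\mu$, contrary to $\beta\ne\al$.

So the whole chain reflects to a chain from $\mu$ to $\nu$, and therefore has length one.
\end{proof}

\subsection{Main argument}

\begin{prop}\label{P:main}
Let $x\in\Waf$, and let $\beta>0$ be a root with $\pair{\beta^\vee}{x\la}>0$. Put $d=L_J(r_\beta x)-L_J(x)$.
\begin{enumerate}
\item We have $d\ge1$, with equality if and only if $x\la\lessdot r_\beta x\la$.
\item If $d=1$ and $x\in\WUPaf$, then $r_\beta x\in\WUPaf$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the height of $\beta$. If $\beta$ is simple, apply Lemmas~\ref{L:step} and~\ref{L:covers}\,(1).

Otherwise choose a simple root $\al$ with $\pair{\al^\vee}{\beta}>0$. Put $r=r_\al$, $a=\pair{\al^\vee}{x\la}$ and $b=\pair{\al^\vee}{r_\beta x\la}$. Then
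\[
a-b=\pair{\beta^\vee}{x\la}\pair{\al^\vee}{\beta}>0.
\]
The induction hypothesis applies to the pair $(rx,r\beta)$, and $r_{r\beta}\,rx=rr_\beta x$. In particular $d'=L_J(rr_\beta x)-L_J(rx)\ge1$. By Lemma~\ref{L:step},
\[
d=d'+\sgn a-\sgn b.
\]

If $a\ge0\ge b$, then $d>d'\ge1$, and $x\la\to r_\beta x\la$ is not a cover by Lemma~\ref{L:covers}\,(2). So (1) holds and (2) is vacuous.

Otherwise $ab>0$ and $d=d'$. Then (1) follows from the induction hypothesis and Lemma~\ref{L:covers}\,(3). For (2), membership in $\WUPaf$ passes from $x$ to $rx$ by Lemma~\ref{L:step}, then to $rr_\beta x$ by induction, and then to $r_\beta x$ by Lemma~\ref{L:step}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T:main}}]
Write $\mu=x\la$ with $x=wt_\xi$. The labels of the arrows leaving $\mu$ are the roots
\[
\beta=w\gamma+k\delta\qquad\text{with }\gamma\in\PJ\text{ and }k\ge\chi(w\gamma<0).
\]
By \eqref{E:action}, $r_\beta x=wr_\gamma t_{\xi+k\gamma^\vee}$. Hence $\cl(r_\beta\mu)=\mcr{wr_\gamma}$, and the number $d$ of Proposition~\ref{P:main} is
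\[
d_k=\ell(\mcr{wr_\gamma})-\ell(w)+k\pair{\gamma^\vee}{2\rho-2\rho_J},
\]
which does not depend on $\xi$. The arrow is a cover if and only if $d_k=1$. Now $d_k\ge1$ for all allowed $k$, and $d_k$ increases strictly with $k$ by \eqref{E:rho}. So a cover has $k=\chi(w\gamma<0)$. That is, either $k=0$ and $\beta\in\Phi^+$, or $k=1$ and $\beta\in\delta-\Phi^+$.

The value $k=1$ is always allowed, and $d_1=1$ is the definition of a quantum edge.

If $k=0$ is allowed and $d_0=1$, then $wr_\gamma\in W^J$ by Proposition~\ref{P:main}\,(2), applied to $w$ in place of $x$. Hence $\ell(wr_\gamma)=\ell(w)+1$, and we have a Bruhat edge. Conversely, for a Bruhat edge we have $w\gamma>0$. So $k=0$ is allowed, and $1\le d_0\le\ell(wr_\gamma)-\ell(w)=1$.
\end{proof}

\section{Quantum Bruhat graph and the affine Bruhat order}\label{S:affine}

Let $\Wafm$ be the set of shortest representatives for $\Waf/W$, that is, the set of $x$ with $x\gamma>0$ for all $\gamma\in\Phi^+$. Put $\Omega=\Wafm\cap\WUPaf$.

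By \eqref{E:threshold}, $x$ has exactly $|m_\gamma(x)|$ inversions in $\pm\gamma+\Z\delta$. So $\ell(x)=\sum_{\gamma\in\Phi^+}|m_\gamma(x)|$, and $x\in\WUPaf$ if and only if $m_\gamma(x)=0$ for all $\gamma\in\Phi_J^+$. Also, $x\in\Wafm$ if and only if $m_\gamma(x)\le0$ for all $\gamma\in\Phi^+$. With \eqref{E:sum} we obtain
\begin{gather}
\ell(x)\ge-L_\emptyset(x),\quad\text{with equality if and only if }x\in\Wafm,\label{E:len}\\
L_J(x)=L_\emptyset(x)\quad\text{for }x\in\WUPaf.\label{E:same}
\end{gather}
The results of Section~\ref{S:poset} apply to $L_\emptyset$ and $\QB(W)$ if we take $\rho$ as the dominant weight.

\begin{thm}[{\cite[Theorem 5.2]{LNSSS}}]\label{T:lift}
Let $x=wzt_\xi\in\Omega$ with $w\in W^J$ and $z\in W_J$. For $\gamma\in\PJ$ and $k\in\Z$, put
\[
\widetilde\gamma=z^{-1}\gamma+\bigl(k+\pair{\xi}{z^{-1}\gamma}\bigr)\delta,\qquad
y=xr_{\widetilde\gamma}=wr_\gamma z\,t_{\xi+kz^{-1}\gamma^\vee}.
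\]
\begin{enumerate}
\item Assume that $\pair{\xi}{\eta}\le-4$ for all $\eta\in\PJ$. If $w\xrightarrow{\gamma}\mcr{wr_\gamma}$ is a Bruhat edge and $k=0$, or a quantum edge and $k=1$, then $y\in\Omega$ and $y\lessdot x$ in the Bruhat order.
\item Every element of $\Omega$ covered by $x$ in the Bruhat order equals $y$ for some $\gamma$ and $k$. For any such $\gamma$ and $k$ we have $\widetilde\gamma<0$ and $k\in\{0,1\}$, and there are edges $w\xrightarrow{\gamma}\mcr{wr_\gamma}$ in $\QB(W^J)$ and $wz\xrightarrow{z^{-1}\gamma}wr_\gamma z$ in $\QB(W)$. Both are Bruhat edges if $k=0$, and both are quantum edges if $k=1$.
\end{enumerate}
\end{thm}

In \cite{LNSSS} the theorem is stated for the elements of $\Omega$ with $\pair{\xi}{\eta}\ll0$ for all $\eta\in\PJ$, and the condition $x\in\WUPaf$ is expressed by saying that $\xi$ is $J$-adjusted and $z=z_\xi$. The case $J=\emptyset$ is due to Lam and Shimozono \cite[Proposition 4.4]{LS}.

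\begin{proof}
Put $\beta=x\widetilde\gamma=w\gamma+k\delta$. Then $y=r_\beta x$ and $\pair{\beta^\vee}{x\la}=\pair{\gamma^\vee}{\la}>0$.

(1) By Theorem~\ref{T:main} and Proposition~\ref{P:main}, $y\in\WUPaf$ and $L_J(y)=L_J(x)+1$. A coroot pairs with a root to at most $3$, so $m_\eta(y)\le1-4+3=0$ for $\eta\in\PJ$. Hence $y\in\Omega$. By \eqref{E:len} and \eqref{E:same}, $\ell(y)=\ell(x)-1$.

(2) An element covered by $x$ has the form $xr_\eta$ with $\eta>0$ and $x\eta<0$. Then $\eta\notin\Phi_J+\Z\delta$, which gives the first assertion. By \eqref{E:len} and \eqref{E:same},
\[
L_J(y)-L_J(x)=L_\emptyset(y)-L_\emptyset(x)=1.
\]
If $\beta<0$, then Proposition~\ref{P:main} for the pair $(y,-\beta)$ would give $L_J(x)>L_J(y)$. So $\beta>0$, and $\widetilde\gamma=x^{-1}\beta<0$ because $r_\beta x<x$. Now apply Proposition~\ref{P:main}\,(1) and Theorem~\ref{T:main}\,(1), once for $\la$ and once for $\rho$. The latter is allowed since $z^{-1}\gamma>0$.
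\end{proof}

\begin{remark}
The second description of quantum edges, which \cite[Section 4.3]{LNSSS} obtains from geometry, also follows. Put $y=wr_\gamma t_{\gamma^\vee}$. Then $w\xrightarrow{\gamma}\mcr{wr_\gamma}$ is a quantum edge if and only if $L_J(y)=\ell(w)+1$. By Proposition~\ref{P:main}\,(2) and \eqref{E:same}, this holds if and only if $y\in\WUPaf$ and $w\xrightarrow{\gamma}wr_\gamma$ is a quantum edge of $\QB(W)$.
\end{remark}

\section{Tilted Bruhat theorem}\label{S:tilted}

\subsection{Tilted Bruhat order}
Let $\sdp{u}{v}$ be the directed distance in $\QB(W)$. It is finite, since $v\to vr_{\al_i}$ is an edge for all $v\in W$ and $i\in I$. The \emph{$u$-tilted Bruhat order} of \cite{BFP} is given by
\[
v\preccurlyeq_u y\iff\sdp{u}{y}=\sdp{u}{v}+\sdp{v}{y}.
\]

\begin{thm}[{\cite[Theorem 7.1]{LNSSS}}]\label{T:tilted}
For all $u,z\in W$ and $J\subset I$, the coset $zW_J$ has a least element for $\preccurlyeq_u$. In particular it has a unique minimal element.
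\end{thm}

As in \cite{LNSSS}, we move $u$ to the identity $e$ by simple steps. Lemma~\ref{L:dist} is a numerical counterpart of \cite[Lemma 7.7]{LNSSS}. It reduces the six cases of the original proof to one computation.

\subsection{Preliminaries}
Fix a simple root $\al=\bar\al+n\delta$ with $\bar\al\in\Phi$, and put $s=r_{\bar\al}$. For $v\in W$ let
\[
\eps(v)=\chi(v^{-1}\bar\al>0)=\chi\bigl(\pair{\al^\vee}{v\rho}>0\bigr).
\]
Name the two elements of $\{v,sv\}$ as $v^-$ and $v^+$, so that $\eps(v^-)=1$ and $\eps(v^+)=0$. By Theorem~\ref{T:main} for the weight $\rho$, the three parts of Lemma~\ref{L:covers} give the following facts about $\QB(W)$.
\begin{enumerate}
\item[(i)] There is an edge $v^-\to v^+$.
\item[(ii)] If $v\to v'$ is an edge with $\eps(v)=1$ and $\eps(v')=0$, then $v'=sv$.
\item[(iii)] If $v\to v'$ is an edge with $\eps(v)=\eps(v')$, then $sv\to sv'$ is an edge.
\end{enumerate}
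Put $D(u,v)=\sdp{u}{v}-\eps(u)+\eps(v)$.

\begin{lem}\label{L:dist}
For $u,v\in W$ we have $\sdp{u^+}{v^+}\le D(u,v)$, with equality if $\eps(u)\ge\eps(v)$.
\end{lem}

\begin{proof}
We first show that $\sdp{u^+}{v^+}$ and $\sdp{u^-}{v^-}$ are both at most $D(u,v)$. By summing along a shortest path, we may assume that $u\to v$ is an edge. Then $D(u,v)$ is $0$, $1$ or $2$. In the first case use (ii), and in the second use (iii). In the third, use the path $u^-\to u^+\to v^-\to v^+$ given by (i).

Now let $\eps(u)\ge\eps(v)$. If $\eps(u)=0$, then $u=u^+$ and $v=v^+$, and equality is clear. If $\eps(u)=1$, then $u=u^-$, and (i) gives $\sdp{u}{v}\le\sdp{u^-}{v^-}+1-\eps(v)$. Hence
\[
D(u,v)\le\sdp{u^-}{v^-}\le D(u^+,v^+)=\sdp{u^+}{v^+}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:tilted}}

\begin{proof}
For each $u\in W$ there is an element $x=ut_\xi\in\Wafm$: take $\xi$ regular and antidominant. We use induction on $\ell(x)$. Write $C=zW_J$.

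Suppose that $x=e$, so that $u=e$. An edge raises length by at most one, so the prefixes of any reduced word for $y$ form a shortest path from $e$ to $y$. Each $y\in C$ has a reduced word that begins with one for $\mcr{z}$. Hence $\mcr{z}$ is the least element of $C$.

Otherwise choose a simple root $\al$ with $\ell(r_\al x)=\ell(x)-1$. By \eqref{E:len},
\[
L_\emptyset(r_\al x)\ge-\ell(r_\al x)=L_\emptyset(x)+1.
\]
Lemma~\ref{L:step} for the weight $\rho$ shows that equality holds and that $\eps(u)=1$. So $r_\al x\in\Wafm$ by \eqref{E:len}. The $W$-component of $r_\al x$ is $su=u^+$, so the theorem holds for $u^+$ by induction.

If $z^{-1}\bar\al\in\Phi_J$, then $sC=C$; otherwise $\eps$ is constant on $C$. In both cases the elements $y^+$, for $y\in C$, lie in a single coset. Let $g$ be the $\preccurlyeq_{u^+}$-least element of that coset. There is an element $c\in C$ such that
\[
c^+=g^+\qquad\text{and}\qquad\eps(u)\ge\eps(c)\ge\eps(y)\ \text{ for all }y\in C.
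\]
Indeed, in the first case take $c=g^-$, and in the second take whichever of $g$ and $sg$ lies in $C$. For $y\in C$, Lemma~\ref{L:dist} and the relation $g\preccurlyeq_{u^+}y^+$ give
\begin{align*}
D(u,c)+D(c,y)&=\sdp{u^+}{g^+}+\sdp{g^+}{y^+}\\
&\le D(u^+,g)+D(g,y^+)=\sdp{u^+}{y^+}=D(u,y).
\end{align*}
The terms in $\eps$ cancel, leaving $\sdp{u}{c}+\sdp{c}{y}\le\sdp{u}{y}$. Thus $c\preccurlyeq_u y$.
\end{proof}

\begin{remark}
The induction on $\ell(x)$ takes the place of the connectivity result that \cite{LNSSS} derives from \cite{AK}; see also \cite{HST}. Theorem~\ref{T:tilted} can also be deduced from the shellability theorem of \cite{BFP}, by concatenating label-increasing paths as in \cite[Lemmas 7.4 and 7.5]{LNSSS} and \cite[Section 2.4]{KNS}. The proof above does not use that theorem.
\end{remark}

\end{document}
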